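\documentclass[nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\Large A convergent BFV path integral for interacting Pais-Uhlenbeck oscillators of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the BFV path integral of the gauge invariant Pais-Uhlenbeck oscillator (PUO) of any order $2N$, with a smooth interaction of at most quadratic growth and without expanding in the coupling. Restricting the extended action to finite elements of size $h$ preserves the BRST symmetry exactly. We prove that the resulting amplitude is an integer, the degree of the gauge-fixing map, times a gauge independent kernel which converges to the unitary propagator. For an interaction $V(t,q)$ the error is of order $h^{2N-1}$. We compute its leading term and show that this order is optimal. If $V$ has bounded gradient, the same rate holds in operator norm and, away from focal times, uniformly in the boundary data. We also determine which of the gauges previously proposed for the fourth-order PUO give equal generating functionals.
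\end{abstract}
\maketitle

\section{Introduction}
Pais and Uhlenbeck introduced their oscillator in 1950, while asking whether higher derivatives could soften the divergences of field theory \cite{PU}. The Pais-Uhlenbeck oscillator (PUO) has since become the usual testing ground for theories such as quadratic gravity \cite{Stelle}, because it displays their characteristic difficulty in a few degrees of freedom: the Ostrogradsky Hamiltonian \cite{Ostro} is unbounded from below. Bender and Mannheim remove the negative energies by changing the inner product \cite{BM}. Smilga keeps the ordinary one and stresses that negative energies are compatible with unitary evolution \cite{Smilga}, as recent work on interacting ghosts confirms \cite{Deffayet}. We adopt the second point of view.

Mannheim and Davidson described the fourth-order PUO as a second-class constrained system \cite{MD}. Mandal, Pandey and Thibes \cite{MPT} converted those constraints to first class by the Batalin-Fradkin-Fradkina-Tyutin (BFFT) method \cite{BFFT}, wrote the Batalin-Fradkin-Vilkovisky (BFV) generating functional \cite{BFV}, and related two pairs of linear gauges by finite field-dependent BRST (FFBRST) transformations \cite{JM}. Their analysis concerns the free fourth-order model, and its functional integral is formal. The ungauged Gaussian integral was evaluated by Kleinert \cite{Kleinert}, and a formal short-time argument with cubic paths was given by Hahne \cite{Hahne}.

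Rigorous time slicing goes back to Fujiwara \cite{Fujiwara} for ordinary Lagrangians, with extensions to broken-line paths \cite{Ichinose} and to general Hamiltonians with bounded second derivatives \cite{KK}. The results closest to ours concern a quadratic Hamiltonian plus a bounded, possibly rough, perturbation, a class which includes the ungauged PUO. Nicola and Trapasso proved locally uniform convergence of the Trotter kernels \cite{NT}. Trapasso obtained norm and kernel convergence for another scheme, with an error of first order in the mesh size $h$ \cite{Trapasso}. The higher orders known to us require corrections to the amplitude, as in \cite{Fujiwara}.

Here we extend the quantization of \cite{MPT} to every order $2N$ and to interacting models, and we prove that the BFV integral exists. We integrate the unmodified extended action over a finite-dimensional, BRST invariant space of histories. For an interaction $V(t,q)$ the error turns out to be of order $h^{2N-1}$, hence $h^3$ in the fourth-order case, and no better in general. The construction also gives the exact gauge dependence, which is an integer factor. That BRST integrals count Gribov copies with signs is an old idea \cite{Hirschfeld,Fujikawa,SS}, and Govaerts and Scholtz have shown that the BFV integral can depend on the class of the gauge fermion \cite{GS}. We find that this already happens among the gauges of \cite{MPT}.

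Section II presents the model and Section III its first-class description. In Section IV we define and evaluate the finite-element BFV integral. Section V contains the main result, Theorem 2, on the continuum limit. Section VI compares gauge choices, and Section VII concludes.

\section{Pais-Uhlenbeck Oscillator of Order $2N$}
Fix $N\ge2$, a time $T>0$ and frequencies $\omega_1,\dots,\omega_N>0$, not necessarily distinct. We set $\hbar$ and the overall constant of the Lagrangian equal to one, and write $x=(x_1,\dots,x_N)$ for $(q,\dot q,\dots,q^{(N-1)})$. The model is
\begin{equation}\label{L}
L=\tfrac12\big(q^{(N)}\big)^2-W_0(x)-V(t,x_1,\dots,x_m)\,,\qquad
W_0=-\tfrac12\sum_{j=0}^{N-1}(-1)^{N-j}e_{N-j}\,x_{j+1}^2\,,
\end{equation}
where $1\le m\le N$ and $e_l$ is the $l$-th elementary symmetric polynomial in the $\omega_j^2$. For $V=0$ the equation of motion is
\begin{equation}\label{eom}
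\prod_{j=1}^N\Big(\frac{d^2}{dt^2}+\omega_j^2\Big)q=0\,.
\end{equation}
Its real solutions form a $2N$-dimensional space $\cal E$, closed under differentiation. The rate of convergence will be governed by
\begin{equation}
r=N-m+1\,,
\end{equation}
so that $r=N$ for an interaction $V(t,q)$. We use two hypotheses on $[0,T]\times\mathbb R^m$.
\begin{itemize}
\item[(A)] $V$ is real and smooth, and every $x$-derivative of order at least two of $V$ and of $\partial_tV$ is bounded.
\item[(B)] In addition, $\nabla_xV$ is bounded.
\end{itemize}
Hypothesis (A) is assumed throughout. Neither hypothesis requires $V$ to be small, and both allow a source term $J(t)q$. The constants $C$ below may depend on $N$, $T$, the frequencies and $V$, but never on the time step.

The Ostrogradsky Hamiltonian is
\begin{equation}\label{H}
H(t,x,p)=\tfrac12p_N^2+\sum_{j<N}p_jx_{j+1}+W_0(x)+V(t,x)\,.
\end{equation}
We quantize it on $L^2(\mathbb R^N)$ and put ${\cal N}=1+|x|^2+|p|^2$. By (A), the operators $H{\cal N}^{-1}$ and $[H,{\cal N}]{\cal N}^{-1}$ are bounded on the domain of each power of $\cal N$, and they are norm continuous in $t$. Under these conditions \cite{MR}, $H$ has a unitary propagator $U(t,t')$ which preserves these domains, acts strongly continuously on them, and satisfies
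\begin{equation}\label{UN}
\|{\cal N}U(t,t')f\|\le C\|{\cal N}f\|\,.
\end{equation}
In particular, Schwartz initial data give solutions that are $C^1$ in time with values in Schwartz space.

We shall need the free two-point problem on an interval $[t',t]$ of length $\tau$. It asks for $q\in{\cal E}$ such that $Q=(q,\dots,q^{(N-1)})$ satisfies $Q(t')=y$ and $Q(t)=x$. We call $\tau$ {\it regular} if the solution is unique, and then denote its free action by $S_0(\tau;x,y)$. For regular $\tau$, the free propagator $U_0(\tau)$ has the kernel \cite{Folland}
\begin{equation}\label{K0}
K_0=\nu(\tau)\,e^{iS_0}\,,\qquad |\nu(\tau)|^2=(2\pi)^{-N}|\det\partial_x\partial_yS_0|\,.
\end{equation}
Short times are best described in the scaled variables
\begin{equation}
x=D\tilde x\,,\qquad y=D\tilde y\,,\qquad D={\rm diag}\big(\tau^{N-j+1/2}\big)_{j=1}^N\,,\qquad \sigma=\frac{u-t'}{\tau}\,,
\end{equation}
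where $u\in[t',t]$ is the running time. We also introduce the polynomial
\begin{equation}\label{b}
b(\sigma)=\frac{\sigma^N(\sigma-1)^{N-1}}{(N-1)!}\,.
\end{equation}

\medskip\noindent{\bf Lemma 1.} {\it There is $\tau_0\in(0,1]$ such that every $\tau\le\tau_0$ is regular. Uniformly for such $\tau$, the second derivatives of $S_0$ in $(\tilde x,\tilde y)$ are bounded, and $A=-\partial_{\tilde y}\partial_{\tilde x}S_0$ has a bounded inverse. With $\eta=-\partial_{\tilde y}S_0$,}
\begin{gather}
\Big|\frac{\partial Q_j(u)}{\partial(\tilde x,\tilde y)}\Big|\le C\tau^{N-j+1/2}\,,\qquad
\frac{\partial Q_j(u)}{\partial x_N}=\tau^{N-j}\big(b^{(j-1)}(\sigma)+O(\tau^2)\big)\,,\label{Q1}\\
|Q(u)-y|\le C\tau^{1/2}\big(|y|+|\eta|\big)\,.\label{Q2}
\end{gather}

\noindent{\it Proof.} Put $q(u)=\tau^{N-1/2}\tilde q(\sigma)$. The boundary data of $\tilde q$ are $\tilde y$ and $\tilde x$, and its action on $[0,1]$ is that of a free PUO with frequencies $\tau\omega_j$. This problem depends smoothly on $\tau^2$. At $\tau=0$ it is Hermite interpolation by polynomials of degree $2N-1$, which has a unique solution. The solution with $\tilde x_N=1$ and all other data zero is $b$. This proves regularity, the bound on $S_0$, and (\ref{Q1}).

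The vector $\eta$ is the initial canonical momentum of the scaled problem. If $\tilde y=0$ and $\eta=A\tilde x=0$, the solution vanishes, so $\tilde x=0$. Hence $A$ is invertible on the compact interval $0\le\tau\le\tau_0$.

Finally, split $Q$ into the solutions with initial data $(y,0)$ and $(0,\eta)$. The first stays within $C\tau|y|$ of $y$. The second has $\tilde y=0$ and $\tilde x=A^{-1}\eta$, so it is bounded by $C\tau^{1/2}|\eta|$. This gives (\ref{Q2}). $\square$
\medskip

The determinant of the two-point problem is analytic in $\tau$. The non-regular, or focal, times therefore form a discrete set.

\section{First-Class Constraints and Hamiltonian}
The order reduction and conversion of \cite{MD,MPT} can be repeated for each of the relations $\dot x_j=x_{j+1}$. The Lagrangian
\begin{equation}
L_c=\tfrac12\dot x_N^2-W_0-V+\sum_{j<N}\lambda_j(\dot x_j-x_{j+1})
\end{equation}
has the second-class constraints $p_j-\lambda_j$ and $p_{\lambda_j}$, for $j<N$. We add canonical pairs $(\varphi_j,\pi_j)$, write $j'=j+N-1$, and define
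\begin{equation}\label{darboux}
\begin{aligned}
&\Phi_j=p_j-\lambda_j-\pi_j\,,&&\Phi_{j'}=p_{\lambda_j}+\varphi_j\,,&&\theta^j=-\varphi_j\,,&&\theta^{j'}=\lambda_j\,,\\
&X_j=x_j+\varphi_j\,,&&X_N=x_N\,,&&P=p\,.
\end{aligned}
\end{equation}
Substitution shows that
\begin{equation}\label{oneform}
p\cdot dx+p_\lambda\cdot d\lambda+\pi\cdot d\varphi=P\cdot dX+\Phi_a\,d\theta^a-d(\lambda\cdot\varphi)\,,
\end{equation}
with $a=1,\dots,2N-2$. Thus $(X,P)$ and $(\theta,\Phi)$ are canonical coordinates. The constraints $\Phi_a$ are Abelian, they translate $\theta^a$, and they leave $X$ and $P$ invariant. For any smooth functions $g^a$, the Hamiltonian
\begin{equation}\label{calH}
{\cal H}=H(t,X,P)+g^a(t,X)\,\Phi_a
\end{equation}
commutes with all the constraints. On the constraint surface with $\varphi=\pi=0$, it reduces to the canonical Hamiltonian of $L_c$. The Hamiltonian of \cite{MPT} is the case $N=2$, $V=0$, $g^1=0$, $g^2=\omega_1^2\omega_2^2X_1$.

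We use the variables (\ref{darboux}) from now on. By (\ref{oneform}), amplitudes in the original variables differ from ours only by the boundary phase $\exp(-i[\lambda\cdot\varphi]_0^T)$.

\section{BFV-BRST Quantization on Finite Elements}
Introduce multipliers $(v^a,w_a)$ and ghost pairs $({\cal C}^a,\bar{\cal P}_a)$, $({\cal P}^a,\bar{\cal C}_a)$. After constant rescalings of the ghosts, the BRST operator is the odd derivation
\begin{equation}\label{s}
s\theta^a={\cal C}^a\,,\qquad sv^a={\cal P}^a\,,\qquad s\bar{\cal P}_a=\Phi_a\,,\qquad s\bar{\cal C}_a=w_a\,,
\end{equation}
which annihilates all other variables. For gauge functions $\chi^a$, the extended action is
\begin{equation}\label{Sext}
S_{ext}=\int_0^T(P\cdot\dot X-H)\,dt+s\Gamma\,,\qquad
\Gamma=\int_0^T\big[\bar{\cal P}_a(\dot\theta^a-v^a-g^a)+\bar{\cal C}_a(\dot v^a-\chi^a)\big]dt\,.
\end{equation}
Its bosonic gauge terms are the familiar $\Phi_a(\dot\theta^a-v^a-g^a)+w_a(\dot v^a-\chi^a)$.

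Let $\Delta$ be a partition $0=t_0<\dots<t_M=T$, with $M\ge2$ slices of lengths $\tau_k$ and mesh $h=\max\tau_k\le\tau_0$. We restrict (\ref{Sext}) to the following histories.
\begin{itemize}
\item On each slice, every $X_j$ and $P_j$ belongs to $\cal E$. The $X_j$ are continuous, while the $P_j$ may jump.
\item The variables $\theta,{\cal C},w,\bar{\cal C}$ are continuous and piecewise linear.
\item The variables $\Phi,\bar{\cal P},v,{\cal P}$ are piecewise constant.
\item At $t=0$ and $t=T$ we prescribe $\theta$, set ${\cal C}=\bar{\cal C}=w=0$, and fix $X(0)=y$, $X(T)=x$.
\end{itemize}
The derivatives $\dot v$ and $\dot{\cal P}$ are sums of delta functions, which multiply continuous functions. This space is finite dimensional and is preserved by (\ref{s}), so the BRST symmetry is exact on every mesh.

Collect the free parameters of $(\theta,v)$ into $\xi\in\mathbb R^d$, where $d=(2N-2)(2M-1)$. Those of $(\Phi,w)$ form a vector $\mu$ of the same dimension. The ghost parameters are $c=s\xi$ and $\bar c$, with $s\bar c=\mu$. We allow $\chi^a$ to be a smooth function of $(t,X,P,\theta,v)$ plus a constant linear combination of $\dot v$, $\Phi$ and $w$. Then
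\begin{equation}\label{F}
\Gamma=\bar c\cdot\big(F(\xi)+B\mu\big)\,,\qquad
s\Gamma=\mu\cdot F(\xi)+\mu\cdot B\mu-\bar c\cdot F'(\xi)c\,.
\end{equation}
Here $B$ is a constant real matrix. The map $F:\mathbb R^d\to\mathbb R^d$ has as parameters the physical history $(X,P)$ and the boundary values of $\theta$.

We call the gauge {\it admissible} if, locally uniformly in these parameters, $F'$ is polynomially bounded and $|F(\xi)|\ge|\xi|^\delta$ for some $\delta>0$ and all large $\xi$. Then $F$ is proper. By homotopy invariance, its Brouwer degree $\deg F$ does not depend on the parameters. For $\chi=0$ the map $F$ is an affine bijection, and we choose the orientation for which its degree is $+1$. Adding to an admissible $\chi$ a bounded function with bounded derivatives changes neither admissibility nor degree, so many nonlinear gauges are included.

The generating functional is
\begin{equation}\label{Z}
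Z_\Delta=\int dX\,dP\int d\xi\int\frac{d\mu}{(2\pi)^d}\int dc\,d\bar c\;\exp\big(iS_{ext}-\varepsilon|\mu|^2\big)\,,\qquad\varepsilon>0\,.
\end{equation}
The regulator is BRST exact, since $|\mu|^2=s(\bar c\cdot\mu)$. The integrals are performed from right to left, with the nodal values $X(t_k)$ last, as a composition of integral operators. The Berezin integral is normalized to give $\det F'$. The flat measure $dX\,dP$ carries one constant per slice, independent of $V$ and $\chi$, which we fix below.

\medskip\noindent{\bf Theorem 1.} {\it For every admissible gauge and every $\varepsilon>0$,
\begin{equation}\label{factor}
Z_\Delta=(\deg F)\,E_\Delta(x,y)\,,\qquad E_\Delta=E(t_M,t_{M-1})\cdots E(t_1,t_0)\,,
\end{equation}
where $E(t,t')$ is the operator with kernel}
\begin{equation}\label{E}
K_0(t-t';x,y)\,e^{-i\Lambda}\,,\qquad \Lambda=\int_{t'}^tV\big(u,Q(u)\big)\,du\,.
\end{equation}

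\noindent{\it Proof.} The ghost and $\mu$ integrals of the gauge sector give $G(F(\xi))\det F'(\xi)$, where
\[
G(F)=(2\pi)^{-d}\int e^{i\mu\cdot F+i\mu\cdot B\mu-\varepsilon|\mu|^2}d\mu
\]
is a Schwartz function with integral one. For a smooth proper map and a compactly supported smooth $G$, the degree formula \cite{Nirenberg} states that
\[
\int G(F(\xi))\det F'(\xi)\,d\xi=\deg F\int G\,.
\]
Admissibility and dominated convergence extend it to Schwartz functions. The gauge sector therefore contributes the constant $\deg F$.

Now consider one slice, with the end values of $X$ fixed. Since $\dot X_N\in{\cal E}$, the Fresnel integral over $P_N\in{\cal E}$ gives a constant times $\exp(\frac i2\int\dot X_N^2\,du)$. The $L^2$ pairing on $\cal E$ is nondegenerate, so the integrals over the other $P_j$ give a delta function of
\[
(\dot X_j-X_{j+1})_{j<N}\in{\cal E}^{N-1}\,.
\]
This is an affine function of $X$ between two spaces of the same dimension, $N(2N-2)=2N(N-1)$. Its linear part is injective by Lemma 1. Indeed, an element of the kernel has the form $(q,\dots,q^{(N-1)})$ with $q\in{\cal E}$ and zero end values. The delta function thus sets $X=Q$, with a Jacobian that depends only on $\tau$. The slice contributes $e^{i(S_0-\Lambda)}$ times a constant, and we normalize the measure so that this constant is $\nu(\tau)$. $\square$
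\medskip

For the free model of any order, (\ref{factor}) gives $E_\Delta=U_0(T)$ on every mesh.

\section{Continuum Limit}
Write $U=U(T,0)$ and $V_{mm}=\partial^2V/\partial x_m^2$. We decrease $\tau_0$ when necessary, by an amount depending on $V$.

\medskip\noindent{\bf Theorem 2.} {\it Assume {\rm(A)} and let $h\le\tau_0$.
\begin{itemize}
\item[(a)] The operators $E_\Delta$ are uniformly bounded and converge strongly to $U$ as $h\to0$. For $f$ in the domain of $\cal N$,
\begin{equation}\label{strong}
\|(E_\Delta-U)f\|\le C\big(h^{2r-1}\|f\|+h^{2r}\|{\cal N}f\|\big)\,.
\end{equation}
\item[(b)] For such $f$ and uniform partitions,
\begin{equation}\label{leading}
\lim_{h\to0}\frac{(E_\Delta-U)f}{h^{2r-1}}=-\beta\int_0^TU(T,t)\,V_{mm}(t)\,U(t,0)f\,dt\,,\qquad
\beta=\frac1{4r}\int_0^1\big(b^{(m-1)}\big)^2d\sigma\,.
\end{equation}
\item[(c)] If {\rm(B)} holds, then $\|E_\Delta-U\|\le Ch^{2r-1}$ in operator norm.
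\item[(d)] If {\rm(B)} holds and $T$ is regular, the kernels of $E_\Delta$ and $U$ are $K_0(T)\,a_\Delta$ and $K_0(T)\,a_0$. The functions $a_\Delta$ and $a_0$ are smooth and bounded with all their derivatives, and for every multi-index $\alpha$
\begin{equation}\label{kernel}
\sup_{x,y\in\mathbb R^N}\big|\partial_{x,y}^\alpha(a_\Delta-a_0)\big|\le C_\alpha h^{2r-1}\,.
\end{equation}
\end{itemize}}

The proof follows Fujiwara's strategy of estimating the defect in the Schr\"odinger equation \cite{Fujiwara}. The gain in order has a simple origin. The Hamiltonian is of second order only in $x_N$, and by (\ref{Q1}) a change in $x_N$ moves the arguments of $V$ by only $O(\tau^{r-1})$.

\subsection{Short-time operators}
In this subsection and the next two, $\partial$ without a subscript denotes derivatives in $(\tilde x,\tilde y)$, and $|a|_l=\max_{|\alpha|\le l}\sup|\partial^\alpha a|$. Put
\begin{equation}
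S=S_0-\Lambda\,,\qquad\zeta=-\partial_{\tilde y}S=\eta+\partial_{\tilde y}\Lambda\,,\qquad\Xi=1+|y|^2+|\zeta|^2\,.
\end{equation}
By (\ref{Q1}), each derivative of $V(u,Q(u))$ brings a factor $O(\tau^{r-1/2})$. By (A) and (\ref{Q2}),
\[
|\partial\Lambda|\le C\tau^{r+1/2}(1+|y|+|\eta|)\,.
\]
For small $\tau_0$ this implies $1+|y|+|\eta|\le C\,\Xi^{1/2}$. Hence
\begin{equation}\label{Lam}
|\Lambda|\le C\tau\,\Xi\,,\qquad|\partial\Lambda|\le C\tau^{r+1/2}\,\Xi^{1/2}\,,\qquad|\partial^\alpha\Lambda|\le C_\alpha\tau^{2r}\quad(|\alpha|\ge2)\,.
\end{equation}
Under (B), the factor $\Xi^{1/2}$ in the middle bound can be dropped.

Let ${\cal I}[a]$ be the operator with kernel $\nu(\tau)e^{iS}a$, initially defined on Schwartz functions. Thus $E(t,t')={\cal I}[1]$.

\medskip\noindent{\bf Lemma 2.} {\it There is an integer $l$ such that, for $\tau\le\tau_0$,
\begin{equation}\label{bounds}
\|{\cal I}[a]\|\le C|a|_l\,,\qquad\|{\cal I}[1]\|\le1+C\tau^{2r}\,.
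\end{equation}
If $|\partial^\alpha a|\le\Xi$ for all $|\alpha|\le l+2$, then $\|{\cal I}[a]f\|\le C\|{\cal N}f\|$.}

\medskip\noindent{\it Proof.} The first bound is of Asada-Fujiwara type \cite{AF}, and we give the argument in order to obtain the second. After the unitary dilation by $D$, the prefactor of ${\cal I}[a]$ has modulus $(2\pi)^{-N/2}|\det A|^{1/2}$. In the kernel of ${\cal I}[a]^*{\cal I}[a]$ we write
\[
S(\tilde x,\tilde y)-S(\tilde x,\tilde y')=(\tilde y'-\tilde y)\cdot\kappa\,,\qquad
\kappa=\int_0^1\zeta\big(\tilde x,\tilde y'+\gamma(\tilde y-\tilde y')\big)\,d\gamma\,.
\]
By Lemma 1 and (\ref{Lam}), the first derivatives of $\kappa$ are bounded, its higher derivatives are $O(\tau^{2r})$, and $\partial\kappa/\partial\tilde x=A+O(\tau^{2r})$. For small $\tau_0$, the map $\tilde x\mapsto\kappa$ is therefore a global diffeomorphism. Its inverse has bounded derivatives of all positive orders in $(\kappa,\tilde y,\tilde y')$. The kernel becomes
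\[
(2\pi)^{-N}\int e^{i(\tilde y'-\tilde y)\cdot\kappa}\,a(\tilde x,\tilde y)\,\overline{a(\tilde x,\tilde y')}\,{\cal J}\,d\kappa\,,\qquad
{\cal J}=\frac{|\det A|}{|\det\partial\kappa/\partial\tilde x|}\,,
\]
where ${\cal J}-1$ and all its derivatives are $O(\tau^{2r})$. The exchange of integrals is justified by inserting a smooth cutoff in $\tilde x$ and dilating it to infinity.

The Calder\'on-Vaillancourt theorem \cite{CV} bounds the norm of such an operator by the suprema of finitely many derivatives of its amplitude. This gives the first estimate. For $a=1$ it gives $\|{\cal I}[1]^*{\cal I}[1]-1\|\le C\tau^{2r}$, and hence the second.

For the last claim, all derivatives of positive order of $y$ and $\zeta$ are bounded, so $a'=a/\Xi$ satisfies $|a'|_{l+2}\le C$. We have
\[
{\cal I}[a]f={\cal I}[a']\big((1+|y|^2)f\big)+\sum_j{\cal I}[a'\zeta_j^2]f\,,\qquad
\zeta_j^2e^{iS}=-\big(\partial_{\tilde y_j}^2+i(\partial_{\tilde y_j}\zeta_j)\big)e^{iS}\,.
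\]
Two integrations by parts turn the sum into operators with bounded amplitudes acting on $\partial_{\tilde y}^\alpha f$, with $|\alpha|\le2$. Since $\partial_{\tilde y}=D\partial_y$ and $\|D\|\le1$, the first estimate finishes the proof. $\square$

\subsection{Error on one slice}
Because $K_0$ solves the free Schr\"odinger equation, any smooth function $a(t,x,y)$ satisfies
\[
(i\partial_t-H)(K_0a)=K_0\big(i{\cal D}a+\tfrac12\partial_{x_N}^2a-Va\big)\,,\qquad
{\cal D}=\partial_t+\sum_{j<N}x_{j+1}\partial_{x_j}+(\partial_{x_N}S_0)\,\partial_{x_N}\,.
\]
Here $\partial_{x_N}S_0=q^{(N)}(t)$, so $\cal D$ moves the end point $(t,x)$ along the free solution itself. The path $Q$ is unchanged under this motion, and therefore ${\cal D}\Lambda=V(t,x)$. For $a=e^{-i\Lambda}$ the potential cancels, leaving
\begin{equation}\label{rho}
(i\partial_t-H)\big(K_0e^{-i\Lambda}\big)=K_0e^{-i\Lambda}\rho\,,\qquad
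\rho=\rho_1+\rho_2\,,\quad\rho_1=-\tfrac i2\partial_{x_N}^2\Lambda\,,\quad\rho_2=-\tfrac12(\partial_{x_N}\Lambda)^2\,.
\end{equation}
Since $\partial_{x_N}=\tau^{-1/2}\partial_{\tilde x_N}$, the bounds (\ref{Lam}) yield
\begin{equation}\label{rhobound}
|\partial^\alpha\rho_1|\le C_\alpha\tau^{2r-1}\,,\qquad|\partial^\alpha\rho_2|\le C_\alpha\tau^{2r}\,\Xi\,.
\end{equation}
Under (B), $\Xi$ can again be dropped.

We next check the initial condition. Let ${\cal I}_\gamma$ be built from the interaction $\gamma V$, with $0\le\gamma\le1$. Then
\[
E(t,t')-U_0(\tau)=-i\int_0^1{\cal I}_\gamma[\Lambda]\,d\gamma\,.
\]
The estimates above are uniform in $\gamma$, so this operator sends a Schwartz function $f$ to a vector of norm at most $C\tau\|{\cal N}f\|$. Thus $E(t,t')f\to f$ as $t\to t'$.

For Schwartz functions $f$ and $\psi$, the product $\langle U(u,t)\psi,E(u,t')f\rangle$ is an absolutely convergent integral. We differentiate it in $u>t'$ using (\ref{rho}) and integrate from $t'$ to $t$. The result is
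\begin{equation}\label{duhamel}
E(t,t')f-U(t,t')f=-i\int_{t'}^tU(t,u)\,{\cal I}_{u,t'}[\rho]f\,du\,,
\end{equation}
where the subscripts indicate the time interval. Lemma 2 and (\ref{rhobound}) now give
\begin{equation}\label{local}
\|(E(t,t')-U(t,t'))f\|\le C\big(\tau^{2r}\|f\|+\tau^{2r+1}\|{\cal N}f\|\big)\,.
\end{equation}
This extends by density to the domain of $\cal N$. Under (B), the second term is absent.

To extract the leading term, note that
\[
\partial_{x_N}^2\Lambda=\sum_{i,j\le m}\int_{t'}^t(\partial_{x_i}\partial_{x_j}V)(u,Q)\,\frac{\partial Q_i}{\partial x_N}\frac{\partial Q_j}{\partial x_N}\,du\,.
\]
By (\ref{Q1}), all terms except $i=j=m$ are $O(\tau^{2r})$, together with their derivatives. In the remaining term we replace $V_{mm}(u,Q(u))$ by $V_{mm}(t',y)$. By (A), (\ref{Q1}) and (\ref{Q2}), the difference of these two functions and all its derivatives are $O(\tau^{1/2}\,\Xi)$. Consequently
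\[
\rho=-2ir\beta\,\tau^{2r-1}V_{mm}(t',y)+\rho_3\,,\qquad|\partial^\alpha\rho_3|\le C_\alpha\tau^{2r-1/2}\,\Xi\,.
\]
Multiplication by $V_{mm}(t')$ is bounded on the domain of $\cal N$. We insert the last formula into (\ref{duhamel}) and use (\ref{local}) to replace $E(u,t')$ by $U(u,t')$ in the main term. This gives
\begin{equation}\label{localleading}
(E(t,t')-U(t,t'))f=-\beta\tau^{2r}\,U(t,t')V_{mm}(t')f+O\big(\tau^{2r+1/2}\|{\cal N}f\|\big)\,.
\end{equation}

\subsection{Composition of slices}
With $E_k=E(t_k,t_{k-1})$ and $U_k=U(t_k,t_{k-1})$, we have
\begin{equation}\label{telescope}
E_\Delta-U=\sum_{k=1}^ME_M\cdots E_{k+1}\,(E_k-U_k)\,U(t_{k-1},0)\,.
\end{equation}
By (\ref{bounds}), every product of consecutive $E_k$ has norm at most $e^{CT}$. Since $\sum_k\tau_k^{n+1}\le Th^n$, equations (\ref{local}) and (\ref{UN}) give (\ref{strong}), and also (c). Strong convergence on all of $L^2$ follows by density, which proves (a).

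For (b), insert (\ref{localleading}) into (\ref{telescope}). The remainders add up to $O(h^{2r-1/2})$. In the main terms, (a) applied to $[t_k,T]$ allows us to replace $E_M\cdots E_{k+1}$ by $U(T,t_k)$, at a total cost $O(h^{4r-2})$. What remains is $-\beta h^{2r-1}$ times a Riemann sum for the integral in (\ref{leading}). Its integrand is continuous, so (b) follows.

Part (b) shows that the exponent $2r-1$ is optimal. If $V_{mm}\ge0$ is not identically zero, then $\int_0^TU(0,t)V_{mm}(t)U(t,0)\,dt$ is a nonzero positive operator, and the limit (\ref{leading}) is nonzero for some $f$. The interaction $V=\sqrt{1+x_m^2}$ is an example satisfying (B). For the fourth-order PUO with an interaction $V(t,q)$, we have $b=\sigma^2(\sigma-1)$ and $\int_0^1b^2d\sigma=1/105$, so
\begin{equation}
(E_\Delta-U)f=-\frac{h^3}{840}\int_0^TU(T,t)\,\partial_q^2V(t)\,U(t,0)f\,dt+o(h^3)\,.
\end{equation}

\subsection{Convergence of the kernels}
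Assume (B). For $z\in\mathbb R^{2N}$, let ${\cal T}_z(t)$ be the Weyl translation by the value at time $t$ of the free phase-space trajectory starting at $z$. Let $Q_z(t)$ be the position part of that trajectory. For an operator $R$ attached to an interval $[t',t]$, define
\[
R^z={\cal T}_z(t)^{-1}R\,{\cal T}_z(t')\,,\qquad
\|R\|_{(n)}=\sum_{|\alpha|\le n}\frac1{\alpha!}\big\|\partial_z^\alpha R^z|_{z=0}\big\|\,.
\]
By the Leibniz rule, these norms are submultiplicative under composition along adjacent intervals.

The free propagator satisfies $U_0^z=U_0$. It follows that, if $R$ has kernel $K_0\,a(x,y)$, then $R^z$ has kernel $K_0\,a(x+Q_z(t),y+Q_z(t'))$. This shift of the end points changes the path $Q$ into $Q+Q_z$. Thus $E(t,t')^z$ and ${\cal I}[\rho]^z$ are the corresponding operators for the interaction
\[
V_z(t,x)=V\big(t,x+Q_z(t)\big)\,.
\]
The same holds for $U(t,t')^z$, as one sees in the interaction picture.

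By (B), the difference $V_z-V$ is bounded with all its derivatives in $x$ and $z$, locally uniformly in $z$. The Dyson expansion in this difference shows that $U(t,t')^z$ is smooth in norm, with $\|U(t,t')\|_{(n)}\le1+C_n\tau$. Moreover,
\[
{\cal I}[\rho]^z={\cal I}\big[\rho^{(z)}e^{-i(\Lambda^{(z)}-\Lambda)}\big]\,,
\]
where $\rho^{(z)}$ and $\Lambda^{(z)}$ are built from $V_z$. By (\ref{Q1}) and (B), this amplitude and all its derivatives in $(\tilde x,\tilde y,z)$ are $O(\tau^{2r-1})$. Lemma 2 gives $\|{\cal I}[\rho]\|_{(n)}\le C_n\tau^{2r-1}$, and (\ref{duhamel}) then gives $\|E_k-U_k\|_{(n)}\le C_n\tau_k^{2r}$. In particular $\|E_k\|_{(n)}\le1+C_n\tau_k$, so (\ref{telescope}) yields
\begin{equation}\label{nnorm}
\|U\|_{(n)}\le C_n\,,\qquad\|E_\Delta-U\|_{(n)}\le C_nh^{2r-1}\,.
\end{equation}

We now use the Beals-Cordes theorem \cite{Beals,Cordes}. It states that a bounded operator whose conjugates by Weyl translations are smooth in norm has a Kohn-Nirenberg symbol $\hat a(x,\kappa)$ with all derivatives bounded. Each of these bounds is controlled by finitely many norm derivatives of the conjugates.

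For regular $T$, write $S_0(T)=S_1(x)+x\cdot Yy+S_2(y)$, where $S_1$ and $S_2$ are quadratic and $Y$ is invertible. For $R=U$ or $R=E_\Delta-U$, we apply the theorem to
\[
e^{-iS_1}R\,U_0(T)^{-1}e^{iS_1}\,.
\]
Conjugation by $e^{iS_1}$ only changes the translations linearly, so (\ref{nnorm}) supplies the required bounds. Up to a constant and a linear change of variables, $e^{-iS_1}U_0(T)e^{-iS_2}$ is the inverse Fourier transform. Hence the kernel of $R$ is $K_0(T;x,y)\,\hat a(x,Yy)$. This proves (d) and completes the proof of Theorem 2. $\square$

\section{Gauge Choices and Finite Field-Dependent BRST Transformations}
Theorems 1 and 2 give a precise form of the Fradkin-Vilkovisky theorem for the PUO. For small $h$ we have $E_\Delta\ne0$, so two admissible gauges give the same generating functional if and only if their degrees agree. Every gauge of degree one gives the unitary propagator in the limit.

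Let us apply this to the four gauges of \cite{MPT}, for $N=2$. With $\Omega^2=\omega_1\omega_2$, they are
\begin{equation}
\chi^1=\epsilon_1\dot v^1+\Omega^2\varphi\,,\qquad\chi^2=\epsilon_2\dot v^2+\Omega^2\pi\,,
\end{equation}
where $(\epsilon_1,\epsilon_2)=(1,1),(0,0),(1,0),(0,1)$ for gauges I, II, III, IV respectively. By (\ref{darboux}), $\varphi=-\theta^1$ and $\pi=P_1-\theta^2-\Phi_1$. The term $\Phi_1$ enters only $B$, while $P_1$ and $g^a$ enter only the constant part of the affine map $F$.

To find the sign of $\det F'$, we eliminate $v$ through $v=\dot\theta$, a step common to all gauges. For each $a$, what remains is the piecewise linear Galerkin matrix of $(1-\epsilon_a)\partial_t^2+\Omega^2$ with Dirichlet conditions, namely
\begin{equation}
-\big[(1-\epsilon_a){\sf K}-\Omega^2{\sf M}\big]\,.
\end{equation}
Here $\sf K$ and $\sf M$ are the positive definite stiffness and mass matrices, of size $M-1$. The reference gauge $\chi=0$ gives $-{\sf K}$.

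Relative to this reference, a component with $\epsilon_a=1$ contributes the sign $(-1)^{M-1}$. A component with $\epsilon_a=0$ contributes $-1$ for each eigenvalue of ${\sf M}^{-1}{\sf K}$ below $\Omega^2$. By the Rayleigh-Ritz principle, the $n$-th eigenvalue is at least $(n\pi/T)^2$ and tends to this value as $h\to0$. Suppose that $\sin\Omega T\ne0$ and $h$ is small. Then all four gauges are admissible, and exactly $\lfloor\Omega T/\pi\rfloor$ eigenvalues lie below $\Omega^2$. Therefore
\begin{equation}\label{four}
Z_\Delta^{\rm I}=Z_\Delta^{\rm II}=E_\Delta\,,\qquad
Z_\Delta^{\rm III}=Z_\Delta^{\rm IV}=(-1)^{M-1}\,{\rm sgn}(\sin\Omega T)\,E_\Delta\,.
\end{equation}

This proves the two equalities derived formally in \cite{MPT}, now also in the presence of interactions. It also shows that they do not extend to arbitrary pairs of gauges, as was suggested there. The factor $(-1)^{M-1}$ can be absorbed into the measure. The other sign changes whenever $T$ passes a zero mode of the ghost operator, so no normalization independent of $T$ removes it.

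The FFBRST method supplies a substitution whose Jacobian turns $e^{is\Gamma_0}$ into $e^{is\Gamma_1}$ \cite{JM,BLT}. The two weights differ by the BRST exact function
\begin{equation}
e^{is\Gamma_1}-e^{is\Gamma_0}=s\Big[i(\Gamma_1-\Gamma_0)\int_0^1e^{is(\Gamma_0+\gamma(\Gamma_1-\Gamma_0))}d\gamma\Big]\,,
\end{equation}
whose integral the formal argument discards as a total derivative. The weights do not have compact support, however. By Theorem 1, the regulated integral of this function over the gauge sector equals $\deg F_1-\deg F_0$. An FFBRST substitution can thus preserve the integral only between gauges of equal degree.

\section{Conclusion}
We have turned the formal BFV functional of the free fourth-order PUO into a convergent integral for interacting oscillators of every order $2N$. Finite elements keep the BRST symmetry exact and reduce all gauge dependence to one integer. The remaining kernel converges to the unitary propagator at the optimal rate $h^{2(N-m)+1}$, where $q^{(m-1)}$ is the highest derivative in the interaction. For interactions with bounded gradient and regular $T$, the generating functional in a gauge of degree one converges at this rate uniformly in its boundary values.

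The construction uses the ordinary positive inner product, so it does not make the free energy spectrum bounded from below. We have not treated interactions of more than quadratic growth, such as $q^4$, and our constants are not claimed to be uniform as $\hbar\to0$.

\begin{thebibliography}{99}
\bibitem{PU} A. Pais and G. E. Uhlenbeck, Phys. Rev. {\bf 79}, 145 (1950).
\bibitem{Stelle} K. S. Stelle, Phys. Rev. D {\bf 16}, 953 (1977).
\bibitem{Ostro} M. Ostrogradsky, Mem. Acad. St. Petersbourg VI {\bf 4}, 385 (1850).
\bibitem{BM} C. M. Bender and P. D. Mannheim, Phys. Rev. Lett. {\bf 100}, 110402 (2008).
\bibitem{Smilga} A. V. Smilga, SIGMA {\bf 5}, 017 (2009).
\bibitem{Deffayet} C. Deffayet, A. Fathe Jalali, A. Held, S. Mukohyama and A. Vikman, arXiv:2604.21823.
\bibitem{MD} P. D. Mannheim and A. Davidson, Phys. Rev. A {\bf 71}, 042110 (2005).
\bibitem{MPT} B. P. Mandal, V. K. Pandey and R. Thibes, {\it BFV quantization and BRST symmetries of the gauge invariant fourth-order Pais-Uhlenbeck oscillator}, arXiv:2202.00715.
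\bibitem{BFFT} I. A. Batalin and E. S. Fradkin, Nucl. Phys. B {\bf 279}, 514 (1987); I. A. Batalin and I. V. Tyutin, Int. J. Mod. Phys. A {\bf 6}, 3255 (1991).
\bibitem{BFV} E. S. Fradkin and G. A. Vilkovisky, Phys. Lett. B {\bf 55}, 224 (1975); I. A. Batalin and G. A. Vilkovisky, Phys. Lett. B {\bf 69}, 309 (1977).
\bibitem{JM} S. D. Joglekar and B. P. Mandal, Phys. Rev. D {\bf 51}, 1919 (1995).
\bibitem{Kleinert} H. Kleinert, J. Math. Phys. {\bf 27}, 3003 (1986).
\bibitem{Hahne} G. E. Hahne, arXiv:1306.5803.
\bibitem{Fujiwara} D. Fujiwara, J. Analyse Math. {\bf 35}, 41 (1979); Duke Math. J. {\bf 47}, 559 (1980).
\bibitem{Ichinose} W. Ichinose, Commun. Math. Phys. {\bf 189}, 17 (1997).
\bibitem{KK} H. Kitada and H. Kumano-go, Osaka J. Math. {\bf 18}, 291 (1981).
\bibitem{NT} F. Nicola and S. I. Trapasso, {\it On the pointwise convergence of the integral kernels in the Feynman-Trotter formula}, arXiv:1904.12531.
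\bibitem{Trapasso} S. I. Trapasso, {\it On the convergence of a novel family of time slicing approximation operators for Feynman path integrals}, arXiv:2107.00886.
\bibitem{Hirschfeld} P. Hirschfeld, Nucl. Phys. B {\bf 157}, 37 (1979).
\bibitem{Fujikawa} K. Fujikawa, {\it Gribov problem and BRST symmetry}, arXiv:hep-th/9511124.
\bibitem{SS} F. G. Scholtz and S. V. Shabanov, {\it Supersymmetric quantization of gauge theories}, arXiv:hep-th/9509015.
\bibitem{GS} J. Govaerts and F. G. Scholtz, {\it Revisiting the Fradkin-Vilkovisky theorem}, arXiv:hep-th/0406099.
\bibitem{MR} A. Maspero and D. Robert, J. Funct. Anal. {\bf 273}, 721 (2017).
\bibitem{Folland} G. B. Folland, {\it Harmonic Analysis in Phase Space} (Princeton University Press, 1989), Chapter 4.
\bibitem{Nirenberg} L. Nirenberg, {\it Topics in Nonlinear Functional Analysis} (American Mathematical Society, 2001), Chapter 1.
\bibitem{AF} K. Asada and D. Fujiwara, Japan. J. Math. {\bf 4}, 299 (1978).
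\bibitem{CV} A. P. Calder\'on and R. Vaillancourt, Proc. Natl. Acad. Sci. USA {\bf 69}, 1185 (1972).
\bibitem{Beals} R. Beals, Duke Math. J. {\bf 44}, 45 (1977).
\bibitem{Cordes} H. O. Cordes, Manuscripta Math. {\bf 28}, 51 (1979).
\bibitem{BLT} I. A. Batalin, P. M. Lavrov and I. V. Tyutin, {\it A systematic study of finite BRST-BFV transformations in generalized Hamiltonian formalism}, arXiv:1404.4154.
\end{thebibliography}

\end{document}
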